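\documentclass[letterpaper]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{obs}[lemma]{Observation}

\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dep}{\mathrm{dep}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\eps}{\varepsilon}

\title{Disjoint Paths and Broadcasting: Constant-Factor Approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the open-path model of broadcasting, each round consists of calls along vertex-disjoint paths of arbitrary length. Kortsarz and Peleg gave an $O(\log n/\log\log n)$-approximation for the minimum number of rounds in 1995, and to our knowledge this worst-case ratio has not been improved. We give a constant-factor approximation. For multicast to $k$ terminals in any undirected graph, our algorithm uses at most $(4+\eps)\opt+14\log k\le(18+\eps)\opt$ rounds. A second algorithm uses $(1+\eps)\opt+O(\eps^{-4}\log^8 n)$ rounds. The same guarantees hold for the Minimum Edge Ranking Spanning Tree problem, for which the best known ratio was also $O(\log n/\log\log n)$. We apply the tree labeling relaxation of Dinitz, Kortsarz and Li to the heavy paths of a depth-first search tree, and round it without losing a logarithmic factor in the packing constraints.
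\end{abstract}

\section{Introduction}

The time needed to spread a message through a network is closely tied to vertex degrees, since a vertex that handles one call at a time must serve its neighbors one after another. Spanning trees of nearly minimum degree can be found efficiently~\cite{FR94}, but the maximum degree does not determine the time. Delays add up along a route, so we must also control how many busy vertices each route meets and in which order they serve their neighbors. In this paper we give constant-factor approximations for two classical problems in which this accumulation is the main difficulty.

\subparagraph{Open-Path Multicast.}
We are given a connected undirected graph $G=(V,E)$ on $n$ vertices, a set $X\subseteq V$ of $k\ge2$ terminals, and a source $r\in X$ that knows a message. A \emph{call} is a path that starts at an informed vertex. It informs its last vertex, and its inner vertices act only as switches. The calls made in one round must be vertex-disjoint. The goal is to inform all terminals in the minimum number of rounds, which we denote by $\opt$. The case $X=V$ is called \emph{broadcast}. This model of circuit-switched communication is known as the open-path model or the vertex-disjoint paths mode.

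Kortsarz and Peleg~\cite{KP95} gave an $O(\log n/\log\log n)$-approximation for broadcast. Fraigniaud~\cite{Fra01} obtained the ratio $O(\log n/\log\opt)$ for both broadcast and multicast. This is a constant when $\opt=n^{\Omega(1)}$, but it is no better than the earlier bound when $\opt$ is polylogarithmic. We know of no later improvement, and whether a constant ratio is possible has remained open.

There are two standard lower bounds on $\opt$. One is $\log k$, since the number of informed vertices at most doubles in a round. The other is the smallest maximum degree of a tree spanning $X$, up to a constant factor. These bounds cannot certify a constant ratio. In the complete $d$-ary tree of height $d$, the last subtree below a vertex is reached at least $d-1$ rounds after the vertex itself. Broadcast from the root therefore takes $\Omega(d^2)$ rounds, while both bounds are $O(d\log d)$.

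\subparagraph{Edge Ranking Spanning Trees.}
An \emph{edge ranking} of a tree gives its edges ranks from $\{1,\dots,q\}$ so that any two edges of equal rank have an edge of larger rank between them. The Minimum Edge Ranking Spanning Tree problem asks for a spanning tree of $G$ and a ranking of it that minimize $q$. Equivalently, we want to shrink $G$ to one vertex in as few rounds as possible, contracting a matching in each round. Makino, Uno and Ibaraki~\cite{MUI01} introduced the problem, with an application to parallel query processing in databases. They proved it NP-hard and gave an algorithm with worst-case ratio $O(\log n/\log\log n)$. Again we know of no better ratio for general graphs.

\subsection{Our Results and Techniques}

Our main theorem answers the question for multicast.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1]$, there is a deterministic algorithm for Open-Path Multicast that runs in time $\poly(n)\cdot k^{O(\log(2/\eps))}$ and outputs a schedule with at most $(4+\eps)\opt+14\log k$ rounds. In particular, it is an $(18+\eps)$-approximation.
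\end{theorem}

When the optimum exceeds a fixed power of $\log n$, we can get arbitrarily close to it.

\begin{theorem}\label{thm:scheme}
For every $\eps\in(0,1]$, there is a randomized algorithm with the same running time that, with high probability, outputs a schedule with at most $(1+\eps)\opt+O(\eps^{-4}\log^8 n)$ rounds.
\end{theorem}

Both algorithms route all their calls inside a single tree, and this gives our result on edge rankings.

\begin{theorem}\label{thm:ranking}
Theorems~\ref{thm:main} and~\ref{thm:scheme} also hold for Minimum Edge Ranking Spanning Tree, with $k=n$ and with ranks in place of rounds. Moreover, the optimum of this problem lies between the optimal broadcast time and $18$ times that time.
\end{theorem}

Our starting point is the tree labeling method of Dinitz, Kortsarz and Li~\cite{DKL24}. To label a tree of logarithmic height subject to packing constraints, they unfold it into a \emph{super-tree} whose nodes record all labels on a path from the root. They then solve an LP in which the packing constraints hold conditioned on each such record. In their application the tree is a tree decomposition, so the method is confined to graphs of bounded treewidth. Their rounding also violates the packing constraints by a polylogarithmic factor. For us such a violation would multiply the number of rounds, so we need both a different tree and a different rounding.

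In Section~\ref{sec:timetable} we study a labeling problem that we call \emph{timetabling}. Each node of a tree receives a time and must take a place in a queue that belongs to one of its ancestors. Times are monotone along every root-to-leaf path, so after coarsening them the super-tree has polynomial size. We round the LP in two ways. The first gives each node the median of the times at which its fractional choices would serve it. Medians are not additive, but the super-tree supplies a joint distribution along each path, and this lets us show that the whole path loses only a factor of $2$. The second is a top-down randomized rounding like that of~\cite{DKL24}, except that it never samples at a node whose subtree puts a large load on some queue. Such nodes are few, and we move them to the front of that queue.

In Section~\ref{sec:reduction} we reduce multicast in an arbitrary graph to timetabling. The nodes are the heavy paths of a depth-first search tree. Spreading the message within these paths costs only $O(\log k)$ rounds in total. Every edge that leaves a subtree of the search tree goes to an ancestor, so any schedule must enter the subtree through the queue of an ancestor.

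We do not determine the best constant. In particular, we leave open whether there is an approximation scheme when $\opt$ is close to $\log k$.

\subsection{Other Related Work}

If calls need only be edge-disjoint, then $\lceil\log n\rceil$ rounds suffice for broadcast in every connected graph~\cite{Far80}. In directed graphs, open-path multicast is $\Omega(\log n)$-hard to approximate unless NP has slightly superpolynomial algorithms~\cite{Fra01}. An optimal edge ranking of a given tree can be computed in linear time~\cite{LY01}. The telephone model, in which every call is a single edge, is a different problem and our results do not apply to it. See~\cite{Rav94,EK06} for approximation algorithms in that model and~\cite{BFV26,KS26} for recent work.

The rounding in~\cite{DKL24} builds on~\cite{GKR00,GKL22}. The labeling problem was reused for Directed Steiner Tree on bounded treewidth graphs in~\cite{HKR24}, and Bamas, Li and Rohwedder~\cite{BLR25} round general dynamic programs under packing constraints. Keeping the better half of each fractional assignment is the filtering idea of Lin and Vitter~\cite{LV92}, and the proof of Lemma~\ref{lem:median} resembles the covering argument behind the one-sided maximal inequality. Our decomposition combines heavy paths~\cite{ST83} with the fact that a path of a depth-first search tree is a separator~\cite{AA88}. It serves the same purpose as the low-degree hierarchy of Duan and Pettie~\cite{DP20}.

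\subsection{Notation}

Logarithms are to base $2$, and $[j]=\{1,\dots,j\}$. For a node $P$ of a rooted tree, $\dep(P)$ is the number of edges between $P$ and the root. A node counts as its own ancestor and descendant unless we say \emph{proper}. For a vector $z$ and a set $J$ of coordinates, $z(J)$ is the sum of those coordinates.

\section{A Timetabling Problem}\label{sec:timetable}

An instance consists of a rooted tree $\bfT$ of height at most $D$, where $D\ge1$, and a set of \emph{hubs}. There are at most $n$ nodes and at most $n$ hubs. Each hub $v$ belongs to a node $A(v)$. Each non-root node $P$ has a set $N(P)$ of hubs, all of which belong to proper ancestors of $P$. We assume the following property.
\begin{itemize}
\item {\bf (inheritance)} If $Q$ is a descendant of $P$, $v\in N(Q)$, and $A(v)$ is a proper ancestor of $P$, then $v\in N(P)$.
\end{itemize}
A \emph{slot} is a pair $(v,j)$ of a hub $v$ and an integer \emph{index} $j\ge1$. It represents the $j$-th place in the queue of $v$.

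\begin{definition}\label{def:timetable}
A \emph{timetable} gives every node $P$ an integer time $t(P)$, and every non-root node a slot, subject to the following.
\begin{itemize}[itemsep=0pt]
\item {\bf (monotonicity)} The root has time $0$, and no node has a smaller time than its parent.
\item {\bf (service)} If $P$ has the slot $(v,j)$, then $v\in N(P)$ and $t(A(v))+j\le t(P)$.
\end{itemize}
Its \emph{length} is $\max_P t(P)$. It is \emph{exclusive} if no two nodes have the same slot. It is \emph{$(\gamma,\beta)$-bounded} if, for every hub $v$ and every $j\ge 1$, at most $\gamma j+\beta$ nodes have a slot in $\{v\}\times[j]$.
\end{definition}

\begin{theorem}\label{thm:timetable}
Suppose we are given an instance, a number $\eps\in(0,1/3]$, and an integer $\Lambda\ge1$ such that an exclusive timetable of length at most $\Lambda$ exists. In time $\poly(n,\Lambda)\cdot(1/\eps)^{O(D)}$ we can do each of the following.
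\begin{enumerate}[label=(\ref{thm:timetable}\alph*),leftmargin=*]
\item\label{part:det} Deterministically find a $(2,0)$-bounded timetable of length at most $2(1+\eps)\Lambda$.
\item\label{part:rand} With probability at least $1/2$, find a $(1+6\eps,\beta)$-bounded timetable of length at most $(1+\eps)\Lambda+D$, where $\beta=4\eps\Lambda/D+O(\eps^{-4}D^6\log(2n\Lambda D))$.
\end{enumerate}
\end{theorem}

We prove this theorem in the rest of the section.

\subsection{Construction of the super-tree}

Let $g=\lceil\eps\Lambda/D\rceil$ and $\Lambda'=\lfloor(1+\eps)\Lambda\rfloor$. The \emph{labels} are the multiples of $g$ in $[0,\Lambda']$. Their number $W$ satisfies $W\le D(1+1/\eps)+1\le 2D/\eps$.

\begin{obs}\label{obs:coarse}
There is an exclusive timetable in which every time is a label.
\end{obs}
\begin{proof}
Take an exclusive timetable of length at most $\Lambda$. On every edge of $\bfT$, round the difference between the two times up to a multiple of $g$. Keep all slots. The difference between the times of a node and any of its ancestors does not decrease, so the service constraints still hold. Each time increases by at most $D(g-1)\le\eps\Lambda$.
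\end{proof}

A \emph{history} of a node $P$ is a nondecreasing sequence $h=(h_0,\dots,h_{\dep(P)})$ of labels with $h_0=0$. It proposes a time $h(A):=h_{\dep(A)}$ for every ancestor $A$ of $P$. We write $h'\succeq h$ if $h$ is a prefix of $h'$. The nodes of the super-tree are the pairs $(P,h)$ where $h$ is a history of $P$. The children of $(P,h)$ are the pairs $(Q,h')$ where $Q$ is a child of $P$ and $h'\succeq h$. The number of histories of a node is at most
\[
\binom{W-1+D}{D}\le\big(e(2+1/\eps)\big)^D\le(5/\eps)^D .
\]
Histories do not record slots, because the slot of a node places no restriction on its descendants.

\subsection{The LP relaxation}

The variable $x_{P,h}$ indicates that the ancestors of $P$ have the times given by $h$. For a non-root node $P$, the variable $y_{P,h,v,j}$ indicates that in addition $P$ has the slot $(v,j)$. This variable exists only if $v\in N(P)$ and $1\le j\le h(P)-h(A(v))$, and we read it as $0$ otherwise. All variables are nonnegative, and the constraints are
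\begin{align}
x_{\mathrm{root},(0)}&=1, \label{lp:root}\\
\sum_{h'\succeq h}x_{Q,h'}&=x_{P,h} &&\text{for every $(P,h)$ and every child $Q$ of $P$}, \label{lp:child}\\
\sum_{v,j}y_{P,h,v,j}&=x_{P,h} &&\text{for every $(P,h)$ with $P$ not the root}, \label{lp:slot}\\
\sum_{Q}\ \sum_{h'\succeq h}y_{Q,h',v,j}&\le x_{A(v),h} &&\text{for every slot $(v,j)$ and history $h$ of $A(v)$}. \label{lp:pack}
\end{align}
Here $h'$ ranges over histories of $Q$. In~\eqref{lp:pack}, $Q$ ranges over the proper descendants of $A(v)$, and $j\le\Lambda'$. This is the conditional packing constraint: given any history of $A(v)$, the slot is used at most once.

The timetable of Observation~\ref{obs:coarse} gives a $0/1$ solution. We can therefore find a fractional solution $(x,y)$ within the stated running time. By~\eqref{lp:root} and~\eqref{lp:child}, $x_{P,\cdot}$ is a probability distribution on the histories of $P$. From now on we ignore histories with $x_{P,h}=0$.

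\subsection{Rounding by medians}

For a non-root node $P$, let $\nu_P(v,j)=\sum_h y_{P,h,v,j}$. By~\eqref{lp:slot}, $\nu_P$ is a probability distribution on slots. Summing~\eqref{lp:pack} over $h$ shows that $\sum_P\nu_P(v,j)\le1$ for every slot.

We define times from the top down. The root gets time $0$. For any other node $P$, let $t(P)$ be the smallest integer that is at least the time of its parent and satisfies
\begin{equation}\label{eq:median}
\nu_P\big(\{(v,j): t(A(v))+j\le t(P)\}\big)\ge 1/2 .
\end{equation}
Call a slot \emph{timely} for $P$ if it belongs to this set and to the support of $\nu_P$. Any $s$ nodes put total mass at least $s/2$ on their timely slots, so they have at least $s/2$ timely slots among them. By Hall's theorem we can give every non-root node a timely slot while using each slot at most twice, and a matching algorithm finds such an assignment. The result is a $(2,0)$-bounded timetable. The next lemma completes the proof of~\ref{part:det}.

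\begin{lemma}\label{lem:median}
Every node $P$ has $t(P)\le2\Lambda'$.
\end{lemma}
\begin{proof}
Let $P_0,\dots,P_d=P$ be the path from the root to $P$. Write $t_i=t(P_i)$ and $\Delta_i=t_i-t_{i-1}\ge0$.

Draw a history $h$ of $P$ from $x_{P,\cdot}$, and let $h^i$ be its prefix $(h_0,\dots,h_i)$. By~\eqref{lp:child}, $h^i$ has distribution $x_{P_i,\cdot}$. For each $i\in[d]$, draw a slot $(v_i,j_i)$ with probability $y_{P_i,h^i,v_i,j_i}/x_{P_i,h^i}$. This slot has distribution $\nu_{P_i}$. Let $a_i=\dep(A(v_i))$, so $a_i<i$. By the definition of the variables, we always have
\[
h_{a_i}+j_i\le h_i .
\]

Say that $i$ is \emph{late} if $t_{a_i}+j_i\ge t_i$. If $\Delta_i>0$, then the value $t_i-1$ was allowed by monotonicity but failed~\eqref{eq:median}. Hence $i$ is late with probability at least $1/2$.

Let $F_i$ be the sum of $\Delta_{i'}$ over all late $i'\le i$. We show by induction that $F_i\le h_i$ in every outcome. We have $F_0=0=h_0$. If $i$ is not late, then $F_i=F_{i-1}\le h_{i-1}\le h_i$. If $i$ is late, then
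\[
F_i\le F_{a_i}+(t_i-t_{a_i})\le h_{a_i}+j_i\le h_i .
\]
Taking expectations gives $t_d/2=\frac12\sum_i\Delta_i\le\E[F_d]\le\E[h_d]\le\Lambda'$.
\end{proof}

\subsection{The randomized rounding algorithm}

We now turn to~\ref{part:rand}. Set
\[
\delta=\eps/D,\qquad m=D^2/\eps,\qquad \eta=\delta/W,\qquad M=m/\eta\le 2D^4/\eps^3 .
\]
For a distribution $\pi$ on the histories of $P$, define the \emph{load} of the subtree of $P$ on a slot by
\[
L_P^{\pi}(v,j)=\sum_h\frac{\pi(h)}{x_{P,h}}\ \sum_{Q}\ \sum_{h'\succeq h}y_{Q,h',v,j},
\]
where $Q$ ranges over the descendants of $P$, including $P$. The load is linear in $\pi$. We write $L_P^\pi(v)$ for its sum over all $j$.

The algorithm processes the nodes in order of depth and gives each node $P$ a time $t(P)$ and a distribution $\pi_P$ on its histories. The root gets time $0$ and its only history. For a node $Q$ with parent $P$, we first extend $\pi_P$ according to the LP:
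\[
\pi'_Q(h')=\pi_P(h)\cdot x_{Q,h'}/x_{P,h},\qquad\text{where $h$ is the history of $P$ with $h'\succeq h$.}
\]
This is a distribution by~\eqref{lp:child}. There are two cases.
\begin{itemize}
\item {\bf (heavy node)} Some hub $v$ that belongs to a proper ancestor of $Q$ has $L_Q^{\pi'_Q}(v)>m$. Then some descendant of $Q$ can use $v$, so $v\in N(Q)$ by inheritance. We give $Q$ the slot $(v,1)$, and set $t(Q)=t(P)+1$ and $\pi_Q=\pi'_Q$.
\item {\bf (light node)} There is no such hub. Call a label \emph{likely} if it equals $h'(Q)$ with probability at least $\eta$ under $\pi'_Q$. Using fresh randomness, choose a likely label $\theta$ with probability proportional to its probability under $\pi'_Q$. Let $\pi_Q$ be $\pi'_Q$ conditioned on $h'(Q)=\theta$, and set $t(Q)=\theta+\dep(Q)$.
\end{itemize}
The unlikely labels have total probability at most $W\eta=\delta$. So for a light node we have, pointwise,
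\begin{equation}\label{eq:light}
\pi_Q\le\pi'_Q/\eta\qquad\text{and}\qquad\E[\pi_Q]\le\pi'_Q/(1-\delta),
\end{equation}
where the expectation is over $\theta$.

For every non-root node $Q$, let $\mu_Q(v,j)=\sum_h\pi_Q(h)\,y_{Q,h,v,j}/x_{Q,h}$. This is a distribution on slots by~\eqref{lp:slot}. For the root let $\mu=0$. Each light node $Q$ will receive a slot from the support of $\mu_Q$.

\begin{obs}\label{obs:valid}
Any such choice of slots gives a timetable of length at most $\Lambda'+D$.
\end{obs}
\begin{proof}
We claim that $t(A)\le h(A)+\dep(A)$ for every node $Q$, every $h$ in the support of $\pi_Q$, and every ancestor $A$ of $Q$. This is clear for the root, so let $Q$ have parent $P$. For a proper ancestor $A$ the claim follows by induction, since $h$ extends a history in the support of $\pi_P$. For $A=Q$ it holds with equality if $Q$ is light. If $Q$ is heavy, then $t(Q)=t(P)+1\le h(P)+\dep(Q)\le h(Q)+\dep(Q)$.

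The claim bounds the length. It also gives monotonicity at light nodes, and monotonicity at heavy nodes is immediate. A heavy node satisfies the service constraint because $t(A(v))+1\le t(P)+1$. If $Q$ is light and $\mu_Q(v,j)>0$, then $h(A(v))+j\le h(Q)$ for some $h$ in the support of $\pi_Q$. Hence $t(A(v))+j\le h(Q)+\dep(A(v))\le t(Q)$.
\end{proof}

\subsection{Concentration bound on loads}

Fix a hub $v$ and an index $j\le\Lambda'$. Let $A=A(v)$ and $J=\{v\}\times[j]$. For $\dep(A)\le i\le D$, define
\[
Z_i(v,j)=\sum_{Q:\ \dep(Q)\le i}\mu_Q(J)\ +\sum_{Q:\ \dep(Q)=i+1}L_Q^{\pi'_Q}(J),
\]
where both sums range over proper descendants $Q$ of $A$. This is the load on $J$, present and anticipated, after depth $i$ has been processed. Let
\[
b=\frac{2M}{\delta}\ln(2n\Lambda'D)=O\big(\eps^{-4}D^5\log(2n\Lambda D)\big).
\]

\begin{lemma}\label{lem:conc}
With probability at least $1/2$, we have $Z_i(v,j)\le(1+6\eps)j+3Db$ for all $v$, $j$ and $i$.
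\end{lemma}
\begin{proof}
Fix $v$ and $j$, and write $Z_i=Z_i(v,j)$. Splitting the subtree of a node $Q$ into $Q$ and the subtrees of its children gives
\[
L_Q^{\pi_Q}(J)=\mu_Q(J)+\sum_{Q'\text{ child of }Q}L_{Q'}^{\pi'_{Q'}}(J).
\]
Since $\mu_A(J)=0$, this identity and~\eqref{lp:pack} show that $Z_{\dep(A)}=L_A^{\pi_A}(J)\le j$, whatever $\pi_A$ is. For $i>\dep(A)$ the identity gives
\[
Z_i-Z_{i-1}=\sum_{Q}\Big(L_Q^{\pi_Q}(J)-L_Q^{\pi'_Q}(J)\Big),
\]
where $Q$ ranges over the descendants of $A$ at depth $i$. Heavy nodes contribute $0$ to this sum.

Condition on all choices at depths less than $i$. Then $Z_i$ is a nonnegative constant plus the sum $Y$ of the variables $L_Q^{\pi_Q}(J)$ over the light nodes $Q$ in the sum above. These variables are independent. By~\eqref{eq:light} each lies in $[0,M]$, and $\E[Z_i]\le Z_{i-1}/(1-\delta)$.

Let $s=\ln(1+\delta)$, so that $s\ge\delta/2$ and $s(1+\delta)\ge\delta$. Convexity and independence give $\E[e^{sY/M}]\le e^{\delta\E[Y]/M}$. By Markov's inequality,
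\[
\Pr\big[Y>(1+\delta)\E[Y]+b\big]\le e^{-sb/M}\le\frac1{2n\Lambda'D}.
\]
There are at most $n\Lambda'D$ triples $(v,j,i)$. So with probability at least $1/2$, all of them satisfy
\[
Z_i\le\frac{1+\delta}{1-\delta}Z_{i-1}+b\le(1+3\delta)Z_{i-1}+b .
\]
The lemma follows because $(1+3\delta)^D\le e^{3\eps}\le1+6\eps\le3$.
\end{proof}

Assume that the conclusion of Lemma~\ref{lem:conc} holds. A heavy node at depth $i$ that takes the slot $(v,1)$ contributes more than $m$ to $Z_{i-1}(v,\Lambda')$. Since $3\Lambda'\le4\Lambda$, the number of heavy nodes with this slot is at most
\[
D\cdot\frac{3\Lambda'+3Db}{m}\le\frac{4\eps\Lambda}{D}+b .
\]

We assign slots to the light nodes by a flow computation. Each light node $Q$ supplies one unit and has an arc to every slot in the support of $\mu_Q$. Each slot $(v,j)$ has one outgoing arc, of capacity $\lceil(1+6\eps)j+3Db\rceil$. It leads to $(v,j+1)$, or to the sink if $j=\Lambda'$. The distributions $\mu_Q$ form a feasible flow, since they send at most $Z_D(v,j)$ units along this arc. So there is an integral feasible flow, and it gives each light node a slot. Together with Observation~\ref{obs:valid}, we obtain a $(1+6\eps,\beta)$-bounded timetable with $\beta=4\eps\Lambda/D+4Db+1$. This proves~\ref{part:rand}.

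\section{Reduction of Open-Path Multicast to Timetabling}\label{sec:reduction}

In this section we prove Theorems~\ref{thm:main}, \ref{thm:scheme} and~\ref{thm:ranking}. Let $D=\lfloor\log k\rfloor$. We have $1\le D\le\log k\le\opt<k$.

\subparagraph{Splitting Trees.}
Let $H$ be a tree in $G$. In one \emph{step} we may delete one edge from each component of the current forest. We say that $H$ \emph{splits in $q$ steps} if some sequence of at most $q$ steps leaves at most one terminal in each component.

\begin{obs}\label{obs:split}
If $H$ contains $X$ and splits in $q$ steps, then there is a multicast schedule with at most $q$ rounds. If $X=V$, then a spanning tree splits in $q$ steps if and only if it has an edge ranking with ranks in $[q]$.
\end{obs}
\begin{proof}
We maintain an informed terminal in every component that contains a terminal. Initially this is $r$. When a step cuts a component in two, its informed terminal calls a terminal on the other side, if there is one, along the path inside the component. Different components are vertex-disjoint, so these calls form one round. After $q$ rounds every terminal is informed.

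Now let $X=V$, and give rank $q+1-i$ to the edges deleted in step $i$. Two edges of equal rank lie in different components just before their deletion, so an edge of larger rank lies between them. Conversely, given a ranking, delete the edges of rank $q+1-i$ in step $i$. Each component contains at most one of them.
\end{proof}

\subparagraph{Construction of the Instance.}
Let $S$ be a depth-first search tree of $G$ rooted at $r$. Every edge of $G$ joins a vertex to one of its ancestors in $S$. A vertex is \emph{active} if its subtree in $S$ contains a terminal. Each active vertex that has an active child selects a child whose subtree contains the most terminals. The selected edges partition the active vertices into vertical paths, which we call \emph{spines}. The lowest vertex of each spine is a terminal.

The nodes of $\bfT$ are the spines, and the root of $\bfT$ is the spine containing $r$. The parent of any other spine $P$ is the spine containing the parent of the top vertex of $P$. The \emph{region} $C(P)$ is the vertex set of the subtree of $S$ rooted at the top vertex of $P$. It contains $P$ and its descendants in $\bfT$, and it meets no other spine. Two regions are disjoint unless one of the two spines is an ancestor of the other.

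The top vertex of a non-root spine was not selected by its parent. Its region therefore has at most half as many terminals as the region of the parent spine. Hence $C(P)$ has at most $k/2^{\dep(P)}$ terminals, and $\bfT$ has height at most $D$.

The hubs are the active vertices, and $A(v)$ is the spine containing $v$. For a non-root spine $P$, let $N(P)$ be the set of vertices outside $C(P)$ that have a neighbor in $C(P)$. Each of them is a proper ancestor in $S$ of the top vertex of $P$. It is therefore a hub that belongs to a proper ancestor of $P$ in $\bfT$. Inheritance holds because $C(Q)\subseteq C(P)$ whenever $Q$ is a descendant of $P$.

\subparagraph{From Schedules to Timetables.}
We first show that timetabling gives a lower bound on $\opt$.

\begin{lemma}\label{lem:lower}
There is an exclusive timetable of length at most $\opt+2D$.
\end{lemma}
\begin{proof}
Fix an optimal schedule. List the \emph{visits} of its calls to vertices round by round, call by call in any order within a round, and from sender to receiver within a call.

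Let $P$ be a non-root spine. Its region contains a terminal and does not contain $r$, so it is visited. Let $\tau(P)$ be the round of the first visit to $C(P)$. This visit is not the start of a call, because a sender other than $r$ was visited in an earlier round. So the call has a preceding vertex $v(P)$, and $v(P)\in N(P)$. Let $\tau=0$ at the root. Since regions are nested, $\tau$ is nondecreasing down $\bfT$. We define
\[
t(P)=\tau(P)+2\dep(P).
\]

Call $P$ an \emph{heir} if its parent $A$ is not the root and the first visit to $C(A)$ is also the first visit to $C(P)$. Each spine has at most one heir, since the regions of its children are disjoint. An heir gets the slot $(z,1)$, where $z$ is the parent in $S$ of its top vertex. Every other non-root spine $P$ gets the slot
\[
\big(v(P),\ \tau(P)-\tau(A(v(P)))+2\big),
\]
whose index is at least $2$. In both cases the service constraint holds, because the hub belongs to a spine of smaller depth. The length is at most $\opt+2D$.

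Two heirs with the same slot would have the same parent, which is impossible. Suppose two other spines $P\ne Q$ have the same slot. Then $v(P)=v(Q)$ and $\tau(P)=\tau(Q)$. A vertex lies on at most one call in a round, so $C(P)$ and $C(Q)$ have the same first visit. In particular they intersect, and we may assume that $Q$ is a proper ancestor of $P$. The parent $A$ of $P$ satisfies $C(P)\subseteq C(A)\subseteq C(Q)$. So $A$ is not the root, and its region has the same first visit as well. This makes $P$ an heir, a contradiction.
\end{proof}

\subparagraph{From Timetables to Trees.}
The converse loses only an additive term.

\begin{lemma}\label{lem:upper}
Given a $(\gamma,\beta)$-bounded timetable of length $\ell$, with $\gamma,\beta\ge0$, we can find in polynomial time a tree $H\supseteq X$ in $G$ and a way to split it in at most $\gamma\ell+(\beta+3)D+3\log k$ steps.
\end{lemma}
\begin{proof}
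We group the spines into \emph{blocks}, in order of depth. The root spine is a block by itself and is the \emph{leader} of that block. Any other spine $P$ that is not yet in a block becomes a leader. Let $(v_P,j_P)$ be its slot, and let $u_P\in C(P)$ be a neighbor of $v_P$. The \emph{route} of $P$ is the path in $S$ from $u_P$ up to the top vertex of $P$. The block of $P$ is the union of its route and all spines that meet the route.

This block is a subtree of $S$ inside $C(P)$. Its maximum degree is at most $3$: a vertex has at most one edge to its parent, one edge down its spine, and one edge down the route. Also, no earlier block meets $C(P)$. Indeed, such a block would have a proper ancestor of $P$ as its leader, and its route would enter $C(P)$. That route would contain the top vertex of $P$, so $P$ would already be in a block. Hence the blocks are vertex-disjoint.

Let $H$ consist of the blocks and the \emph{entry edges} $v_Pu_P$ of the non-root leaders. Each $v_P$ lies in an earlier block than $P$, so $H$ is a tree. It contains every spine and hence every terminal. Root $H$ at $r$. For a leader $P$, let $H_P$ be the subtree formed by the block of $P$ and everything below it, and let $k_P\ge1$ be its number of terminals.

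If a leader $Q$ has $v_Q$ in the block of $P$, then $A(v_Q)$ is a descendant of $P$ and a proper ancestor of $Q$. Thus
\begin{equation}\label{eq:below}
\dep(Q)\ge\dep(P)+1\qquad\text{and}\qquad t(Q)\ge t(P)+j_Q ,
\end{equation}
and $H_P$ lies inside $C(P)$. We prove by downward induction on $\dep(P)$ that $H_P$ splits in at most
\begin{equation}\label{eq:steps}
\gamma\big(\ell-t(P)\big)+(\beta+3)\big(D-\dep(P)\big)+3\log k_P
\end{equation}
steps. The lemma is the case where $P$ is the root. If $\dep(P)=D$, then $k_P\le k/2^D<2$ and no step is needed. So assume $\dep(P)<D$.

Give each vertex $z$ of the block of $P$ a weight $\omega(z)$, equal to the sum of $k_Q$ over the leaders $Q$ with $v_Q=z$, plus $1$ if $z\in X$. The total weight is $k_P$. We delete the edges of the block in phases of three steps. In each phase we consider every remaining piece of the block that has positive weight and at least one edge. We choose a vertex of the piece whose removal leaves parts of at most half its weight, and delete the at most three block edges at that vertex. If $\omega(z)>0$ and $z$ still has a block edge after $i$ phases, then $\omega(z)\le k_P/2^i$. So $z$ loses all its block edges within
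\[
3\log\big(k_P/\omega(z)\big)+3
\]
steps. Pieces of weight zero carry no terminals and need no further work.

As soon as $z$ has no block edges, we delete the entry edges of the leaders $Q$ with $v_Q=z$, one per step, in nondecreasing order of $j_Q$. The timetable is $(\gamma,\beta)$-bounded, so the edge of $Q$ is deleted within $\gamma j_Q+\beta$ further steps. We then split $H_Q$ by induction. The total number of steps until $H_Q$ is split is at most
\[
3\log\frac{k_P}{\omega(z)}+3+\gamma j_Q+\beta+\gamma\big(\ell-t(Q)\big)+(\beta+3)\big(D-\dep(Q)\big)+3\log k_Q .
\]
This is at most~\eqref{eq:steps}, by~\eqref{eq:below} and $k_Q\le\omega(z)$. The vertex $z$ is isolated once its last such edge is deleted. If $z$ is a terminal with no such edge, it is isolated within $3\log k_P+3$ steps, which is also at most~\eqref{eq:steps}.
\end{proof}

\subparagraph{Wrapping Up.}
For each $\Lambda\in[3k]$ whose LP is feasible, we run an algorithm of Theorem~\ref{thm:timetable} with a parameter $\eps'=\Theta(\eps)$. We apply Lemma~\ref{lem:upper} to each timetable obtained and keep the tree that is split in the fewest steps. Observation~\ref{obs:split} turns it into a schedule. Since $D\le\log k$, the running time is $\poly(n)\cdot k^{O(\log(2/\eps))}$. By Lemma~\ref{lem:lower}, the value $\Lambda=\opt+2D\le3k$ satisfies the hypothesis of Theorem~\ref{thm:timetable}, so it suffices to analyze this value.

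With~\ref{part:det} and $\eps'=\eps/12$, the number of steps is at most
\[
4(1+\eps')(\opt+2D)+3D+3\log k\ \le\ (4+\eps)\opt+14\log k,
\]
where we used $D\le\log k\le\opt$. This proves Theorem~\ref{thm:main}.

With~\ref{part:rand}, the number of steps is at most
\[
(1+6\eps')\big((1+\eps')\Lambda+D\big)+(\beta+3)D+3\log k\ \le\ \big(1+O(\eps')\big)\opt+O\big(\eps'^{-4}\log^8n\big).
\]
We take $\eps'$ to be a small constant multiple of $\eps$ and repeat the rounding $O(\log n)$ times. This proves Theorem~\ref{thm:scheme}.

Finally, let $X=V$, and let $q^*$ be the optimum of Minimum Edge Ranking Spanning Tree. Observation~\ref{obs:split} shows that $\opt\le q^*$. It also shows that the tree we find is a spanning tree with an edge ranking whose number of ranks is at most its number of steps. Both guarantees therefore hold with $q^*$ in place of $\opt$. Moreover, $q^*\le(18+\eps)\opt$ for every $\eps\in(0,1]$, so $q^*\le18\,\opt$. This proves Theorem~\ref{thm:ranking}.

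\end{document}
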